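\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Pluripolar hulls and fine continuation]{The pluripolar hull of a finely
holomorphic curve is its fine continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Dp}{\dot{\mathbb{D}}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Bb}{\overline{\mathbb{B}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
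We prove that the pluripolar hull of a finely holomorphic curve in a
pseudoconvex domain of $\CC^n$ is exactly the union of its finely holomorphic
continuations. This proves a conjecture of Wiegerinck and characterizes the
holomorphic functions of one variable whose graphs are complete pluripolar. We
also show that a finely continuous function with pluripolar graph is finely
holomorphic.
\end{abstract}

\subjclass[2020]{32U15, 31C40, 30G12}
\maketitle

\section{Introduction}

A set $P\subset\CC^n$ is \emph{pluripolar} if it lies locally in the $-\infty$
locus of a plurisubharmonic function $u\not\equiv-\infty$. By Josefson's theorem
\cite{Jo}, a single function on $\CC^n$ will do. If it can be chosen so that
$P=\{u=-\infty\}$, then $P$ is \emph{complete pluripolar}. The main obstruction
to completeness is the \emph{pluripolar hull}, which for $P$ in a domain
$\Omega$ is
$$
P^*_\Omega=\{p\in\Omega:\ u(p)=-\infty\text{ for all }u\in\PSH(\Omega)
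\text{ with }u|_P=-\infty\}.
$$

Levenberg, Martin and Poletsky \cite{LMP} conjectured that the graph of a
holomorphic function without analytic continuation is complete pluripolar.
Edigarian and Wiegerinck \cite{EW03a} disproved this, and Edlund and J\"oricke
\cite{EJ} explained the counterexample by continuation in the fine topology.
That led to the following theorem. Here and below, a \emph{finely holomorphic
curve} is a non-constant finely holomorphic map from a fine domain in $\CC$ to
$\CC^n$, $n\ge2$.

\begin{theorem}[Edigarian, El Marzguioui and Wiegerinck \cite{EEW}]\label{old}
Let $f:U\to\CC^n$ be a finely holomorphic curve and let $E\subset U$ be
non-polar. Then $f(U)$ is pluripolar and $f(U)\subset f(E)^*_{\CC^n}$.
\end{theorem}

This was extended to graphs of functions of several variables by El Marzguioui
and Wiegerinck \cite{MW} and by El Kadiri, Fuglede and Wiegerinck \cite{EFW}.
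These results bound the hull from below. Wiegerinck conjectured that the bound
is exact: the hull of the graph of a holomorphic function of one variable should
be the graph of its maximal, possibly multi-valued, fine continuation
(\cite{W12}, \cite[Conjecture 1.1]{W22}). The hull has been determined for
functions with a closed polar singular set \cite{EW03,EW04} and, wholly or in
part, in special examples \cite{LP,PW,W22}. For functions on the disc its
projection is known to be finely open \cite{EJ}. On the other hand, the hull of
a general pluripolar set may be large and yet contain no finely holomorphic
curve \cite{EE}.

Say that two finely holomorphic curves $f:U\to\CC^n$ and
$\tilde f:\tilde U\to\CC^n$ \emph{overlap} if $f=\tilde f\circ\tau$ on a
non-empty finely open subset of $U$, where $\tau$ maps this subset finely
biholomorphically onto a finely open subset of $\tilde U$. A \emph{fine
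continuation of $f$ in $\Omega$} is the last member of a finite chain of finely
holomorphic curves in $\Omega$ which starts with $f$ and in which consecutive
members overlap. Our main result turns Theorem \ref{old} into an equality.

\begin{theorem}\label{main}
Let $\Omega\subset\CC^n$ be a pseudoconvex domain, let
$f=(f_1,\dots,f_n):U\to\Omega$ be a finely holomorphic curve, and let
$E\subset U$ be non-polar. Then $f(E)^*_\Omega$ is the union of the images of
the fine continuations of $f$ in $\Omega$, and countably many of them suffice.
Moreover, if $f_j$ is not constant, then every hyperplane $\{z_j=c\}$ meets
$f(E)^*_\Omega$ in an at most countable set.
\end{theorem}

The version for graphs, Theorem \ref{graphform}, proves Wiegerinck's conjecture.
As in the classical theory, branch points of finite order count as part of the
continuation; $\sqrt z$ shows that they must. The last assertion of Theorem
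\ref{main} answers the question of Edlund and J\"oricke whether the fibers of
the hull can be uncountable (\cite{EJ}, Problem 4 of the arXiv version).

Call a finely holomorphic function $f$ on a fine domain $U$ \emph{finely
extendable} if some finely holomorphic function on a fine domain
$W\not\subset U$ agrees with $f$ on a non-empty finely open subset of $U\cap W$.
Write $\Gamma_f(U)$ for the graph of $f$ over $U$.

\begin{theorem}\label{graphs}
Let $f$ be finely holomorphic on a fine domain $U\subset\CC$, and let
$\Gamma=\Gamma_f(U)$.
\begin{enumerate}
\item $\Gamma^*_{\CC^2}=\Gamma$ if and only if $f$ is not finely extendable. If
$U$ is a Euclidean domain, this is also equivalent to $\Gamma$ being complete
pluripolar in $\CC^2$.
\item If $\Gamma^*_{\CC^2}$ is the graph of a function $F$, then $F$ is finely
holomorphic on a fine domain.
\item Let $U=D\setminus A$, where $D$ is a domain and $A$ is any polar set. Let
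$D_0$ be the set of points of $D$ having a fine neighborhood $N$ with $f$
bounded on $N\cap U$. Then $f$ extends finely holomorphically to $D_0$, and
$\Gamma^*_{D\times\CC}$ is the graph of the extension.
\end{enumerate}
\end{theorem}

Part (2) solves another problem of Edlund and J\"oricke, see
\cite[Problem 2]{EEW}. Part (3) was known for closed $A$ \cite{EW04,EEW}. In the
present form it determines the hull of the Borel series of
\cite[Section 4]{EEW}, which was left open there.

The first assertion of Theorem \ref{old} has a converse as well.

\begin{theorem}\label{converse}
A finely continuous function $f:U\to\CC$ on a finely open set $U\subset\CC$ is
finely holomorphic if and only if $\Gamma_f(U)$ is pluripolar.
\end{theorem}

For continuous functions on Euclidean open sets this is Shcherbina's theorem
\cite{Sh}. On finely open sets it was known for functions that are finely
locally restrictions of $C^2$ functions (Edlund \cite{E}) or of $C^1$ functions
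(Edigarian and Wiegerinck \cite{EW10}).

Section 2 lists the known results that we use. Theorems \ref{main} and
\ref{graphs} are proved in Section 3. There we attach to the curve a Green
function $G(z,w)$ whose positivity detects the hull, and show that
$\sum_wG(z,w)\le\log(1/|z|)$. The sets $\{G>b\}$ therefore have finite fibers,
and a perturbation argument shows that these fibers vary finely holomorphically.
Theorem \ref{converse} is proved in Section 4, also in several variables.
Section 5 shows that Theorem \ref{main} does not extend from curves to surfaces,
and Section 6 contains further remarks.

\section{Preliminaries}

We write $\DD$ for the unit disc, $\Dp=\DD\setminus\{0\}$, and $\BB$ for the
open unit ball of $\CC^d$, $d=n-1$. Plurisubharmonic functions may be
identically $-\infty$, countable sets may be finite or empty, and ``q.e.''\
means outside a polar set.

\subsection{Pluripolar hulls}
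The definition of $P^*_\Omega$ makes sense for every $P\subset\Omega$, and $P$
is pluripolar if $P^*_\Omega\ne\Omega$. The link with completeness is the
following.

\begin{theorem}[Zeriahi \cite{Ze}]\label{zeriahi}
A pluripolar set $P\subset\CC^n$ which is both $F_\sigma$ and $G_\delta$ and
satisfies $P^*_{\CC^n}=P$ is complete pluripolar.
\end{theorem}

\subsection{Fine potential theory}
The fine topology on $\CC$ is generated by the subharmonic functions. A fine
domain is a non-empty, finely open, finely connected set. A function is finely
hypoharmonic if on each fine component of its domain it is finely subharmonic or
identically $-\infty$. For the following facts see \cite{Fu72,Fu74,Do} and, for
the Brelot property (4), \cite[p.~284]{Fu88}.

\begin{proposition}\label{fine}
\begin{enumerate}
\item A finely open set is a countable disjoint union of fine domains. A fine
neighborhood of a point contains a compact fine neighborhood of it, and
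arbitrarily small circles centered at it. Polar sets are finely closed, have no
fine interior, and do not disconnect fine domains.
\item Finely subharmonic functions are finely continuous and form a sheaf of
convex cones, stable under finite maxima and finely locally uniform limits. On a
Euclidean open subset of $\CC$ they are the usual subharmonic functions. A
finely hypoharmonic function on a fine domain which is $-\infty$ on a non-polar
set is identically $-\infty$.
\item Let $e$ be a polar subset of a finely open set $V$. A finely subharmonic
function on $V\setminus e$ which is bounded above finely near each point of $e$
extends to a finely subharmonic function on $V$.
\item If $f$ is finely continuous on a finely open set $V$, every point of $V$
has a compact fine neighborhood $K\subset V$ with $f|_K$ continuous.
\item Let $K\subset\DD$ be compact with fine interior $K'$, let
$F=\DD\setminus K$, and let $\widehat R$ denote balayage in $\DD$. If $p$ is a
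bounded Green potential, then $\widehat R^F_p$ is finely harmonic on $K'$. If
$0\in K'$, the Riesz measure of $\widehat R^F_{\log(1/|z|)}$, which is the Dirac
mass at $0$ swept onto $F$, does not charge $0$.
\end{enumerate}
\end{proposition}

By (1), an equality or weak inequality between finely continuous functions which
holds q.e.\ on a finely open set holds everywhere on it.

\subsection{Finely holomorphic functions}
A function on a finely open set is \emph{finely holomorphic} if each point has a
compact fine neighborhood $K$ on which the function is a uniform limit of
rational functions with poles off $K$. For (1)--(3) below see \cite{Fu81,Fu88};
(3) is due to Lyons, cf.\ \cite[Lemma 2.8]{EFW}. For (4) see
\cite[Lemma 3.1]{EEW} and \cite[Proposition 2.9]{EFW}.

\begin{proposition}\label{hol}
\begin{enumerate}
\item A non-constant finely holomorphic function on a fine domain has countably
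many zeros, is continuous and open for the fine topologies, and is finely
biholomorphic on some fine subdomain. Compositions of finely holomorphic
functions are finely holomorphic.
\item A bounded finely holomorphic function on a punctured fine neighborhood
extends finely holomorphically over the puncture. Finely holomorphic functions
are finely differentiable. Hence $h/z$ is finely holomorphic if $h$ is and
$h(0)=0$.
\item $h$ is finely holomorphic if and only if $h$ and $zh$ are finely harmonic.
\item Let $f$ be a finely holomorphic map into an open set $\Omega\subset\CC^n$.
Then $u\circ f$ is finely hypoharmonic if $u\in\PSH(\Omega)$, and finely
holomorphic if $u$ is holomorphic on $\Omega$.
\end{enumerate}
\end{proposition}

\section{Pluripolar hulls of finely holomorphic curves}

One inclusion in Theorem \ref{main} is the argument of \cite{EEW}.

\begin{lemma}\label{easy}
Let $f:U\to\Omega$ be a finely holomorphic curve and let $E\subset U$ be
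non-polar. Then $f(E)^*_\Omega$ contains the image of every fine continuation of
$f$ in $\Omega$.
\end{lemma}

\begin{proof}
If $u\in\PSH(\Omega)$ is $-\infty$ on $f(E)$, then $u\circ f\equiv-\infty$ by
Propositions \ref{hol}(4) and \ref{fine}(2). If $\tilde f$ overlaps $f$, then
$u\circ\tilde f=-\infty$ on a non-empty finely open set, hence everywhere.
Continue along the chain.
\end{proof}

\subsection{Sheets and branch points}
Write points of $\CC^n$ as $(z,w)\in\CC\times\CC^d$.

\begin{definition}
A \emph{sheet} $(W,\phi)$ is a finely holomorphic map $\phi:W\to\CC^d$ on a fine
domain $W$. It is a sheet \emph{in} $\Omega$ if its graph lies in $\Omega$. Two
sheets \emph{overlap} if they agree on a non-empty finely open set. A sheet
\emph{continues} another (in $\Omega$) if they are joined by a finite chain of
consecutively overlapping sheets (in $\Omega$).

A \emph{branch point} of a family $\cS$ of sheets is a point $\beta(0)$, where
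$$
\beta(t)=(z_0+t^r,\theta(t)),\qquad r\in\{1,2,\dots\},
$$
is a finely holomorphic curve on a fine domain $N\ni0$, and each point of
$N\setminus\{0\}$ has a fine neighborhood on which $\theta(t)=\phi(z_0+t^r)$ for
some sheet $\phi\in\cS$.
\end{definition}

By Propositions \ref{fine}(1) and \ref{hol}(1), two sheets which do not overlap
agree at only countably many points. We begin with a maximum principle and a
Schwarz lemma.

\begin{lemma}\label{phragmen}
Let $m$ be subharmonic on $\Dp$ with $0\le m\le\log(1/|z|)$, and let $M(x)$ be
its mean over $|z|=e^{-x}$. If $\liminf_{x\to\infty}M(x)/x=0$, then $m=0$.
\end{lemma}

\begin{proof}
$M$ is convex and $M(0+)=0$, so $M(x)/x$ is non-decreasing. Thus $M=0$, and
$m=0$ almost everywhere, hence everywhere.
\end{proof}

\begin{lemma}\label{schwarz}
Let $V\subset\DD$ be a fine domain containing $0$. There is a subharmonic
function $\lambda$ on $\DD$ with the following properties.
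\begin{enumerate}
\item $\log|z|\le\lambda\le0$, $\lambda=\log|z|$ on $\DD\setminus V$, and the
mean of $\lambda$ over $|z|=e^{-x}$ is $o(x)$ as $x\to\infty$.
\item If $s\le0$ is finely hypoharmonic on $V$ and $s\le\log|z|+O(1)$ on a fine
neighborhood of $0$, then $s\le\log|z|-\lambda$ on $V\setminus\{0\}$.
\end{enumerate}
In particular, $V_0=\{z\in\Dp:\lambda(z)>\log|z|+1\}$ is a non-empty finely open
subset of $V$, on which every such $s$ is $\le-1$.
\end{lemma}

\begin{proof}
Let $K\subset V$ be a compact fine neighborhood of $0$, $F=\DD\setminus K$, and
$\lambda=-\widehat R^F_{\log(1/|z|)}$. Then $\lambda=\log|z|$ on the open set
$F$, and (1) follows from Proposition \ref{fine}(5). For $s$ as in (2), put
$m=\max(s+\lambda-\log|z|,0)$ on $V\setminus\{0\}$ and $m=0$ on $F$. The
definitions agree on $V\cap F$, so $m$ is finely subharmonic, hence subharmonic,
on $\Dp$. It is bounded on a punctured fine neighborhood of $0$, so it is
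uniformly bounded on a sequence of circles shrinking to $0$. By Lemma
\ref{phragmen}, $m=0$.
\end{proof}

Let $\mathcal O$ be the ring of germs at $0$ of finely holomorphic functions. A
non-zero germ $h$ has a finite order $\ord h$. Indeed, take a fine domain
$V\subset\DD$ containing $0$ on which $|h|\le1$. If $h$ were divisible by every
$z^j$, then Lemma \ref{schwarz} applied to $j^{-1}\log|h|$ would give $h=0$ on
$V_0$, hence on $V$. So the classical proof of the Newton--Puiseux theorem
applies.

\begin{lemma}\label{puiseux}
Every monic $Q\in\mathcal O[X]$ splits into monic linear factors over
$\mathcal O$ after a substitution $z=t^r$.
\end{lemma}

\begin{proof}
We use induction on the degree $k$. After translating $X$ we have
$Q=X^k+c_2X^{k-2}+\dots+c_k$, and we may assume that some $c_j$ is non-zero.
After the substitution $z=t^{k!}$, the number $\mu=\min_j(\ord c_j)/j$ is an
integer. Then $\tilde Q(X)=t^{-k\mu}Q(t^\mu X)$ is monic with coefficients in
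$\mathcal O$. At $t=0$ its roots have sum zero and are not all zero, so there it
is a product of two coprime monic polynomials of positive degree. By the
implicit function theorem, this factorization extends holomorphically to all
nearby monic polynomials. By Proposition \ref{hol}(4), $\tilde Q$ factors in
$\mathcal O[X]$, and the induction hypothesis applies to both factors.
\end{proof}

Let $\mathcal M_k$ be the compact space of measures
$\delta_{w_1}+\dots+\delta_{w_k}$, $w_i\in\Bb$, with the weak topology. By
polynomial interpolation the \emph{moments} $\int w^\alpha\,d\nu$ separate its
points, so they embed it as a compact subset of a countable product of copies of
$\CC$. A \emph{finely holomorphic $k$-valued function} on a finely open set $W$
is a map $z\mapsto\nu_z\in\mathcal M_k$ whose moments are finely holomorphic and
for which $\nu_z$ has $k$ distinct atoms q.e. Such a map is finely continuous.

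\begin{lemma}\label{algebroid}
For such $\nu$ there are a countable set $Z\subset W$ and a countable family
$\cS(\nu)$ of sheets, the union of whose graphs is
$\{(z,w):z\in W\setminus Z,\ w\in\supp\nu_z\}$. Every point $(z_0,w_0)$ with
$z_0\in Z$ and $w_0\in\supp\nu_{z_0}$ is a branch point of $\cS(\nu)$.
\end{lemma}

\begin{proof}
We may assume that $W$ is a fine domain. Let $Z$ be the set where $\nu_z$ has
fewer than $k$ distinct atoms. For a linear form $\ell$ on $\CC^d$, the product
$\prod_{i\ne j}\ell(w_i-w_j)$ is a polynomial in the moments. For suitable
$\ell$ it does not vanish identically on $W$, so $Z$ is countable.

For disjoint open balls $B_1,\dots,B_k$ with rational centers and radii, the set
of $z$ such that $\nu_z$ has an atom $\phi_i(z)$ in each $B_i$ is finely open.
These sets have union $W\setminus Z$, and the $\phi_i$ are finely continuous.
Given a point $z_1$ of such a set, choose polynomial maps $P_i:\CC^d\to\CC^d$
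with $P_i'(\phi_j(z_1))=\delta_{ij}I$. Then
$\Phi(w_1,\dots,w_k)=(\sum_jP_i(w_j))_{i=1}^k$ is biholomorphic near
$(\phi_j(z_1))_j$, and the components of $\Phi(\phi_1,\dots,\phi_k)$ are linear
combinations of moments. So the $\phi_i$ are finely holomorphic. Their
restrictions to the fine components of their domains form $\cS(\nu)$.

Let $z_0\in Z$, say $z_0=0$. Apply Lemma \ref{puiseux} to the $d$ polynomials
$\prod_i(X-\ell(w_i))$, where $\ell$ is a coordinate function. Combining their
roots in all possible ways, we obtain $r$ and finitely many distinct germs
$\theta_j\in\mathcal O^d$ such that $\nu_{t^r}$ is carried by the points
$\theta_j(t)$, for $t$ in a fine domain $N\ni0$. After deleting a countable set
from $N\setminus\{0\}$, these points are distinct and $t^r\notin Z$ whenever
$t\ne0$. The mass of $\nu_{t^r}$ at $\theta_j(t)$ is then finely locally
constant, hence constant, on $N\setminus\{0\}$. Letting $t\to0$ finely, we see
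that $w_0=\theta_j(0)$ for some $j$ for which this mass is $1$. For $t_1\ne0$
there is $\phi\in\cS(\nu)$ with $\theta_j(t_1)=\phi(t_1^r)$. This atom is
simple, so by fine continuity $\theta_j(t)=\phi(t^r)$ finely near $t_1$.
\end{proof}

\subsection{A Green function}
In this subsection and the next we fix a sheet $(V,g)$ with $0\in V\subset\DD$
and $g(V)\subset\BB$, and take $\lambda$ and $V_0$ from Lemma \ref{schwarz}. Let
$\cU$ be the family of continuous functions $u:\DD\times\Bb\to[-\infty,0]$ which
are plurisubharmonic in $\DD\times\BB$ and satisfy
$$
u(z,g(z))\le\log|z|+O(1)\quad\text{on a fine neighborhood of }0.
$$
It contains $\log|z|$ and is stable under finite maxima. Put
$$
G(z,w)=\inf_{u\in\cU}\,(-u(z,w)),\qquad (z,w)\in\Dp\times\Bb.
$$
No regularization is taken. The function $G$ is upper semicontinuous, and
$0\le G\le\log(1/|z|)$. By Lemma \ref{schwarz},
\begin{equation}\label{lower}
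G(z,g(z))\ge\log(1/|z|)+\lambda(z),\qquad z\in V\setminus\{0\}.
\end{equation}
The next estimate is the key to the proof. The matrices used for it are finite
Blaschke--Potapov products, built as in the classical Schur algorithm.

\begin{lemma}\label{sum}
If $z_0\in\Dp$ and $w_1,\dots,w_k\in\Bb$ are distinct, then
$$
G(z_0,w_1)+\dots+G(z_0,w_k)\le\log(1/|z_0|).
$$
\end{lemma}

\begin{proof}
Choose a polynomial map $v:\CC^d\to\CC^k$ such that $v(w_1),\dots,v(w_k)$ is the
standard basis, and let $M=\max_{\Bb}|v|$. We define finely holomorphic maps
$h_j:V\to\CC^k$, starting with $h_0=v\circ g$. Given $h_{j-1}$, let $\Pi_j$ be
the orthogonal projection onto a one-dimensional subspace containing
$h_{j-1}(0)$, and put
$$
B_j(z)=z\Pi_j+(I-\Pi_j),\qquad h_j(z)=B_j(z)h_{j-1}(z)/z.
$$
Since $B_j(0)h_{j-1}(0)=0$, the map $h_j$ is finely holomorphic. The matrix
polynomial $\Theta_j=B_j\cdots B_1$ satisfies
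$$
\|\Theta_j\|\le1\text{ on }\DD,\qquad\det\Theta_j(z)=z^j,\qquad
\Theta_j(z)v(g(z))=z^jh_j(z).
$$
Hence $j^{-1}\log\bigl(|\Theta_j(z)v(w)|/M\bigr)$ belongs to $\cU$, and so is at
most $-G$. The vectors $\Theta_j(z_0)v(w_i)$ are the columns of $\Theta_j(z_0)$.
By Hadamard's inequality,
$$
|z_0|^j\le\prod_{i=1}^k|\Theta_j(z_0)v(w_i)|
\le M^k\exp\Bigl(-j\sum_{i=1}^kG(z_0,w_i)\Bigr).
$$
Take $j$-th roots and let $j\to\infty$.
\end{proof}

The next two lemmas are modeled on the theory of analytic multifunctions, in
particular on the subharmonicity of their $k$-th diameters; cf.\ \cite{Sl}.

\begin{lemma}\label{maxop}
If $\psi\in\PSH(\Dp\times\CC^d\times\CC^l)$, $l\ge0$, then
$$
T\psi(z,y)=\max_{w\in\Bb}\bigl(G(z,w)+\psi(z,w,y)\bigr)
$$
is plurisubharmonic on $\Dp\times\CC^l$.
\end{lemma}

\begin{proof}
By compactness of $\Bb$, $T\psi$ is upper semicontinuous. First let $l=0$. Since
we may subtract harmonic polynomials in $z$ from $\psi$, it suffices to show
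that if $\omega\Subset\Dp$ is a disc and $G+\psi<0$ on
$L=\partial\omega\times\Bb$, then $G+\psi\le0$ on $\omega\times\Bb$.

Let $\psi_j$ be continuous plurisubharmonic functions decreasing to $\psi$ near
$\overline\omega\times\Bb$. The relatively open sets $\{\psi_j<u\}$, with
$j\ge1$ and $u\in\cU$, are directed by inclusion and cover $L$. So $\psi_j<u$ on
$L$ for some $j$ and $u$. In particular $\psi_j<0$ on $L$, and by the maximum
principle in $z$ also on $\overline\omega\times\Bb$. The function equal to
$\max(u,\psi_j)$ on $\omega\times\Bb$ and to $u$ elsewhere therefore belongs to
$\cU$. Thus $\psi\le\psi_j\le-G$ on $\omega\times\Bb$.

Now let $l>0$. On a line $y=y_0+zy_1$, the function $T\psi$ is subharmonic by
the case $l=0$. On a line where $z$ is constant it is an upper semicontinuous
supremum of subharmonic functions, hence subharmonic.
\end{proof}

\begin{lemma}\label{top}
Let $\psi$ be real-valued, continuous and plurisubharmonic on $\CC^n$. Then
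$$
S_k^\psi(z)=\sup\Bigl\{\sum_{i=1}^k(G+\psi)(z,w_i):\ w_1,\dots,w_k\in\Bb
\text{ distinct}\Bigr\}
$$
agrees q.e.\ with a locally bounded subharmonic function $s_k^\psi$ on $\Dp$.
\end{lemma}

\begin{proof}
By $k$ applications of Lemma \ref{maxop}, one for each $w_i$, the function
$$
z\mapsto\max_{w_1,\dots,w_k\in\Bb}\Bigl(\sum_i(G+\psi)(z,w_i)
+\frac1j\sum_{i<i'}\log\frac{|w_i-w_{i'}|}2\Bigr)
$$
is subharmonic. As $j\to\infty$ it increases to $S_k^\psi$, which is locally
bounded. By the Brelot--Cartan theorem, the upper regularization of $S_k^\psi$
is subharmonic and equals $S_k^\psi$ q.e.
\end{proof}

We will perturb $G$ by functions which are uniformly small but have large
gradients at given points.

\begin{lemma}\label{local}
Let $q_1,\dots,q_k\in\CC^n$ be distinct, let $\varphi$ be a real pluriharmonic
function on $\CC^n$, and let $\delta>0$. There is a real-valued continuous
$\psi\in\PSH(\CC^n)$ such that $|\psi|\le\delta$ on $\DD\times\Bb$ and
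$\psi-\varphi$ is constant near each $q_i$.
\end{lemma}

\begin{proof}
Take disjoint closed balls $B_i$ centered at $q_i$ on which
$|\varphi-\varphi(q_i)|<\delta/4$. Let $\ell(q)=\eta\sum_i\log|q-q_i|$, with
$\eta>0$ so small that $|\ell|<\delta/4$ on each $\partial B_i$ and on
$(\DD\times\Bb)\setminus\bigcup_iB_i$. By the maximum principle $\ell<\delta/4$
on $B_i$. Put $\psi=\max(\ell,\varphi-\varphi(q_i)-\delta/2)$ on $B_i$, and
$\psi=\ell$ elsewhere. The first entry of the maximum is the larger one near
$\partial B_i$, and the second is the larger one near $q_i$.
\end{proof}

\subsection{The set where the Green function is positive}
Put $s_k=s_k^0$, $s_0=0$ and $a_k=s_k-s_{k-1}$. The $a_k$ are finely continuous
on $\Dp$. By Lemma \ref{sum}, the positive values of $G(z,\cdot)$ can be listed,
with repetitions, in decreasing order; append zeros if there are finitely many.
For q.e.\ $z$ this list is $a_1(z),a_2(z),\dots$. Hence, everywhere on $\Dp$,
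$$
0\le a_{k+1}\le a_k\le k^{-1}\log(1/|z|).
$$
Also $a_1(z)=\max_wG(z,w)$ for every $z$, because this maximum is subharmonic by
Lemma \ref{maxop}. For $k\ge0$ and rational $b>0$ consider the finely open set
$$
W_{k,b}=\{z\in\Dp:\ a_k(z)>b>a_{k+1}(z)\},\qquad\text{where }a_0=+\infty.
$$
Given $z\in\Dp$ and $c>0$, we have $z\in W_{k,b}$ for some $k$ and some $b<c$.
Over $W_{0,b}$ we have $G<b$.

\begin{proposition}\label{structure}
Let $k\ge1$ and $A(z)=\{w\in\Bb:G(z,w)>b\}$. There are a finely holomorphic
$k$-valued function $\nu=\nu^{k,b}$ on $W_{k,b}$ and a polar set $e=e_{k,b}$
such that:
\begin{enumerate}
\item $A(z)=\supp\nu_z$, and this set has $k$ points, for
$z\in W_{k,b}\setminus e$;
\item $A(z)\subset\supp\nu_z$ for every $z\in W_{k,b}$;
\item for every $(W,\phi)\in\cS(\nu)$, the function $G(z,\phi(z))$ is finely
subharmonic on $W\setminus e$.
\end{enumerate}
\end{proposition}

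\begin{proof}
By fine continuity, (1) determines $\nu$. It therefore suffices to construct
$\nu$ on each of the finely open sets
$$
W^\delta=\{a_k>b+\delta,\ a_{k+1}<b-\delta\},\qquad\delta=1,\tfrac12,\tfrac13,
\dots
$$
For q.e.\ $z\in W^\delta$ the set $A(z)$ has $k$ points, with
$G(z,\cdot)>b+\delta$ on it and $G(z,\cdot)<b-\delta$ off it. If $\psi$ is as in
Lemma \ref{top} and $|\psi|\le\delta$ on $\DD\times\Bb$, then the suprema
$S_k^\psi(z)$ and $S_k^0(z)$ are both attained at these $k$ points. Thus
\begin{equation}\label{trace}
\sum_{w\in A(z)}\psi(z,w)=s_k^\psi(z)-s_k(z)\qquad\text{q.e.\ on }W^\delta.
\end{equation}
Apply this to small multiples of the real and imaginary parts of the monomials
$w^\alpha$. Outside one polar set $e$, the measure
$\nu_z=\sum_{w\in A(z)}\delta_w$ belongs to $\mathcal M_k$, and all its moments
agree with finely continuous functions on $W^\delta$. Since $\mathcal M_k$ is
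compact and $W^\delta\setminus e$ is finely dense, $\nu$ extends to a finely
continuous map $W^\delta\to\mathcal M_k$.

For a polynomial $P(z,w)$ put $\sigma_P(z)=\int P(z,w)\,d\nu_z(w)$. Fix
$t\in\mathbb R$ and $z_1\in W^\delta\setminus e$. Take $\psi$ from Lemma
\ref{local} for $\varphi=t\re P$ and the points $(z_1,w)$, $w\in A(z_1)$. For
$z$ in a finely open neighborhood of $z_1$, the measure $\nu_z$ has exactly one
atom near each point of $A(z_1)$. There \eqref{trace} gives
$$
s_k+t\re\sigma_P=s_k^\psi+\text{const}
$$
q.e., and hence everywhere. So $s_k+t\re\sigma_P$ is finely subharmonic on
$W^\delta\setminus e$ for \emph{every} real $t$. Divide by $|t|$ and let
$t\to\pm\infty$. As $s_k$ is locally bounded, $\re\sigma_P$ is finely harmonic
on $W^\delta\setminus e$, and by Proposition \ref{fine}(3) on $W^\delta$. Since
$\sigma_{iP}=i\sigma_P$ and $\sigma_{zP}=z\sigma_P$, both $\sigma_P$ and
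$z\sigma_P$ are finely harmonic. By Proposition \ref{hol}(3), $\sigma_P$ is
finely holomorphic. This gives $\nu$ and (1).

Now let $z_0\in W_{k,b}$ and $w_0\in A(z_0)$. Choose a polynomial $P(w)$ which
vanishes on $\supp\nu_{z_0}\setminus\{w_0\}$, with $P(w_0)\ne0$ and $|P|\le1$ on
$\Bb$. Let $\psi=\eta\log|P|$, with $\eta>0$ so small that
$(G+\psi)(z_0,w_0)>b$. The function $T\psi$ is subharmonic, so $T\psi>b$ on a
fine neighborhood of $z_0$. Since $\psi\le0$, for $z\notin e$ in this
neighborhood the maximum $T\psi(z)$ is attained at an atom of $\nu_z$. On the
other hand, $G+\psi<b$ near every point $(z_0,w)$ with
$w\in\supp\nu_{z_0}\setminus\{w_0\}$. By the fine continuity of $\nu$, this is
possible only if $w_0\in\supp\nu_{z_0}$. This proves (2).

For (3), let $z_0\in W\setminus e$ and take $w_0=\phi(z_0)$ in the last
paragraph. This atom is simple, so for $z$ finely near $z_0$ the maximum is
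attained at $\phi(z)$. Thus
$G(z,\phi(z))=T\psi(z)-\eta\log|P(\phi(z))|$, which is finely subharmonic near
$z_0$ because $P(w_0)\ne0$.
\end{proof}

\begin{proposition}\label{connected}
There is a countable family $\cS$ of sheets continuing $(V,g)$ such that
$\{G>0\}$ is covered by their graphs and countably many branch points of $\cS$.
\end{proposition}

\begin{proof}
Let $\cS$ consist of $(V,g)$ and the members of all the families
$\cS(\nu^{k,b})$. If $G(z,w)>0$, then $z\in W_{k,b}$ for some $b<G(z,w)$, and
necessarily $k\ge1$. So the covering property follows from Proposition
\ref{structure}(2) and Lemma \ref{algebroid}.

Call a member of $\cS$ \emph{good} if it continues $(V,g)$, and \emph{bad}
otherwise. We must show that there are no bad sheets. A good and a bad sheet do
not overlap. Hence there is a polar set $e$ which contains $0$, all the sets
$e_{k,b}$, and all points at which a good and a bad sheet take the same value.
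On $\DD\setminus e$ put
$$
m(z)=\sup\{G(z,\phi(z)):\ (W,\phi)\text{ is bad},\ z\in W\},\qquad
\sup\emptyset=0.
$$

Fix $z_0\in\DD\setminus e$ and $c>0$, and choose $k$ and $b<c$ with
$z_0\in W_{k,b}$. If $k=0$, then $\max(m,c)=c$ finely near $z_0$. Otherwise
there are $\phi_1,\dots,\phi_k\in\cS(\nu^{k,b})$ such that, for $z\notin e$
finely near $z_0$, the points $\phi_i(z)$ are exactly those where
$G(z,\cdot)>b$. If $\phi$ is bad and $G(z,\phi(z))>c$ at such a $z$, then
$\phi(z)=\phi_i(z)$ for some $i$, and $\phi_i$ is bad because $z\notin e$.
Therefore $\max(m,c)$ is, finely near $z_0$, the maximum of $c$ and of the
functions $G(z,\phi_i(z))$ with $\phi_i$ bad. By Proposition \ref{structure}(3)
it is finely subharmonic. Letting $c\to0$, we see that $m$ is finely subharmonic
on $\DD\setminus e$. Since $0\le m\le\log(1/|z|)$, it extends by Proposition
\ref{fine}(2),(3) to a subharmonic function on $\Dp$ with the same bounds.

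At $z\in V\setminus e$ no bad sheet takes the value $g(z)$. So Lemma \ref{sum}
and \eqref{lower} give
$$
m(z)\le\log(1/|z|)-G(z,g(z))\le-\lambda(z).
$$
Outside $V$ we have $m\le\log(1/|z|)=-\lambda$. By Lemmas \ref{schwarz}(1) and
\ref{phragmen}, $m=0$. But along a sheet of $\cS(\nu^{k,b})$ we have $G>b$ q.e.
Hence no sheet is bad.
\end{proof}

\subsection{Proofs of the main results}
We first prove Theorem \ref{main} in a more precise form for graphs.

\begin{theorem}\label{graphform}
Let $(V,g)$ be a sheet in a pseudoconvex domain $\Omega\subset\CC\times\CC^d$.
There is a countable family $\cS$ of sheets continuing $(V,g)$ in $\Omega$ such
that $\Gamma_g(V)^*_\Omega$ consists of their graphs and countably many branch
points of $\cS$.
\end{theorem}

\begin{proof}
By Lemma \ref{easy} the hull contains all such graphs, and all their branch
points in $\Omega$. So we only have to cover the hull.

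First let $\Omega=\CC^n$. It suffices to cover the part of the hull outside
$\{z=a\}$ for a given $a\in V$, since we can then use two values of $a$. After
translating, and shrinking $V$ (which does not change the hull), we may assume
that $a=0$, $V\subset\DD$ and $g(V)\subset\BB$. For integers $R\ge1$ define
$\cU_R$ and $G_R$ like $\cU$ and $G$, with $R\DD\times R\Bb$ in place of
$\DD\times\Bb$. After a dilation, Proposition \ref{connected} applies to each
$G_R$.

Put $\rho(z,w)=\max(|z|,|w|)$. It remains to show that a point $p\notin\{z=0\}$
with $G_R(p)=0$ for all $R>\rho(p)$ is not in the hull. We follow the exhaustion
argument of Levenberg and Poletsky \cite{LP}. For $j>\rho(p)+2$ choose
$u_j\in\cU_{j+1}$ with $u_j(p)>-2^{-j}$. Put $v_j=\max(u_j,\rho-j)$ where
$\rho<j+1$, and $v_j=\rho-j$ elsewhere. Then $v_j\in\PSH(\CC^n)$, and $v_j\le0$
on $\{\rho\le j\}$. So $v=\sum_jv_j$ is plurisubharmonic on $\CC^n$ and
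$v(p)>-\infty$. By Lemma \ref{schwarz}, each $v_j$ is $\le-1$ on
$\Gamma_g(V_0)$. Thus $v=-\infty$ on $\Gamma_g(V_0)$, hence on $\Gamma_g(V)$,
and $p$ is not in the hull.

In general, take a proper holomorphic map $h:\Omega\to\CC^N$ and put
$\iota(p)=(p,h(p))$. Then $\iota(\Omega)$ is a closed submanifold of
$\CC^{n+N}$, and so is the common zero set of a family of entire functions
\cite{Ho}. With $\Gamma=\Gamma_g(V)$ it follows that
$$
\iota(\Gamma^*_\Omega)\subset\iota(\Gamma)^*_{\CC^{n+N}}\subset\iota(\Omega).
$$
The set $\iota(\Gamma)$ is the graph of a sheet, to which the first case
applies. By Lemma \ref{easy} all its continuations lie in $\iota(\Omega)$.
Projecting them to $\CC^n$ gives the required sheets and branch points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Permute the coordinates so that a given non-constant component of $f$ is $f_1$.
It maps some fine subdomain $U_1$ finely biholomorphically onto a fine domain
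$V$. Then $f(U_1)=\Gamma_g(V)$, where $g=(f_2,\dots,f_n)\circ(f_1|_{U_1})^{-1}$,
and $f$ overlaps the curve $z\mapsto(z,g(z))$. By Lemma \ref{easy}, the sets
$f(E)$, $f(U)$ and $f(U_1)$ have the same hull. Now apply Theorem
\ref{graphform}. The graphs of the sheets of $\cS$ are fine continuations of
$f$. So are the curves $\beta$ through the branch points, since they overlap
these graphs. Thus countably many fine continuations cover the hull, and its
fibers over the first coordinate are countable. The opposite inclusion is Lemma
\ref{easy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
Let $\Omega\subset\CC^2$ be a pseudoconvex domain. Call a sheet $(W,F)$ in
$\Omega$ \emph{maximal} if every sheet in $\Omega$ which overlaps it is a
restriction of it. We claim that then $\Gamma_F(W)^*_\Omega=\Gamma_F(W)$. By
induction, all sheets continuing $F$ in $\Omega$ are restrictions of $F$. At a
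branch point $(z_0,\theta(0))\in\Omega$ we thus have $F(z_0+t^r)=\theta(t)$ for
$t\ne0$. Since $t\mapsto z_0+t^r$ is finely open, $W\cup\{z_0\}$ is a fine
domain and $F$ has the fine limit $\theta(0)$ at $z_0$. By Proposition
\ref{hol}(2) and maximality, $z_0\in W$ and $F(z_0)=\theta(0)$. The claim now
follows from Theorem \ref{graphform}.

(1) If $f$ is not finely extendable, then $(U,f)$ is maximal in $\CC^2$ by
Proposition \ref{hol}(1), so $\Gamma^*_{\CC^2}=\Gamma$. The converse follows
from Lemma \ref{easy}. If $U$ is open, $\Gamma$ is both $F_\sigma$ and
$G_\delta$, and Theorem \ref{zeriahi} applies. Conversely, a complete pluripolar
set equals its hull.

(2) By Lemma \ref{easy}, all sheets continuing $f$ are restrictions of $F$.
Their union is a maximal sheet, and by the claim its graph is
$\Gamma^*_{\CC^2}$.

(3) Every set between $U$ and $D$ is a fine domain. So $f$ has a finely
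holomorphic extension $F$ to $D_0$, by Proposition \ref{hol}(2). A sheet
$(W,\phi)$ in $D\times\CC$ which overlaps $F$ agrees with it on the fine domain
$W\cap D_0$. As $\phi$ is finely locally bounded, $W\subset D_0$. So $(D_0,F)$
is maximal in $D\times\CC$, and the claim and Lemma \ref{easy} finish the proof.
\end{proof}

\section{Fine holomorphy of pluripolar graphs}

Theorem \ref{converse} rests on a maximum principle. As in \cite{Sh}, we play
the smallness of the fibers of a pluripolar set against a topological property
of holomorphic convexity. Here that property is, in explicit form, Serre's
observation that periods of holomorphic forms of top degree are controlled by
Runge approximation.

\begin{lemma}\label{maxgraph}
Let $K$ be a compact subset of a bounded open set $\omega\subset\CC$, and let
$f:\omega\to\CC$ be bounded and continuous with $\Gamma_f(K)$ pluripolar. If $s$
is bounded and subharmonic on $\omega$ and $\re f+s<0$ on $\omega\setminus K$,
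then $\re f+s\le0$ on $\omega$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\omega)$, non-negative and positive on $K$, such that
$\re f-\chi+s<0$ on $\omega$. Choose $u\in\PSH(\CC^2)$, $u\not\equiv-\infty$,
which is $-\infty$ on $\Gamma_f(K)$ and negative on the graphs of $f$ and
$f-\chi$.

Suppose that the finely open set $\{\re f+s>0\}\subset K$ is not empty. It is
not polar, so it contains a point $z_0$ with $u(z_0,\cdot)\not\equiv-\infty$.
This subharmonic function is bounded below on almost every circle centered at
$f(z_0)$, as one sees by projecting its Riesz measure circularly onto a ray.
Hence there is a disc $B$ centered at $f(z_0)$ such that $\re w+s(z_0)>0$ on
$\overline B$ and $u(z_0,\cdot)$ is bounded below on $\partial B$. For small
$\varepsilon>0$ the open set
$$
Y=\{(z,w)\in\omega\times\CC:\ \re w+s(z)+\varepsilon u(z,w)<0\}
$$
misses $\{z_0\}\times\partial B$. It contains the graphs of $f$ and $f-\chi$.
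Being a sublevel set of a plurisubharmonic function, it is pseudoconvex and
Runge in $\omega\times\CC$ \cite[Section 4.3]{Ho}.

Let $f_1$ be smooth and uniformly close to $f$ near $\supp\chi$, and put
$f_0=f_1-\chi$. Then the graphs of $f_0$ and $f_1$ over a neighborhood of
$\supp\chi$ lie in $Y$, while $f_1(z_0)\in B$ and $f_0(z_0)\notin\overline B$.
For $H$ holomorphic on $Y$ put
$$
I(H)=\int_{\supp\chi}\Bigl(H(z,f_1)\frac{\partial f_1}{\partial\bar z}
-H(z,f_0)\frac{\partial f_0}{\partial\bar z}\Bigr)\,dx\,dy.
$$
If $H$ is holomorphic on $\omega\times\CC$, then $H=\partial Q/\partial w$ with
$Q$ holomorphic there. The integrand is then the $\bar z$-derivative of the
compactly supported function $Q(z,f_1)-Q(z,f_0)$, so $I(H)=0$. By the Runge
property, $I(H)=0$ for all $H$ holomorphic on $Y$.

The function on $Y\cap\{z=z_0\}$ which is $1$ for $w\in B$ and $0$ otherwise is
locally constant. Since $Y$ is pseudoconvex, it extends to a holomorphic
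function $\Phi$ on $Y$. Then $H=(z-z_0)^{-1}\partial\Phi/\partial w$ is
holomorphic on $Y$. The Cauchy--Pompeiu formula for the compactly supported
function $\Phi(z,f_1)-\Phi(z,f_0)$ gives
$$
1=\Phi(z_0,f_1(z_0))-\Phi(z_0,f_0(z_0))=-I(H)/\pi=0,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
One implication is Theorem \ref{old}, applied on each fine component of $U$. For
the other, suppose that $\Gamma_f(U)$ is pluripolar. A given point of $U$ has a
compact fine neighborhood $K\subset U$ with $f|_K$ continuous. We may assume
that $K\subset\DD$. We replace $f$ by a continuous function with compact support
in $\DD$ which agrees with it on $K$.

Let $\varepsilon>0$. Approximating $\re f$ by a test function, we find bounded
continuous Green potentials $p,q$ on $\DD$ with $|\re f-(p-q)|<\varepsilon$. Let
$F_j$ be compact sets increasing to $F=\DD\setminus K$. On
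$\omega=\DD\setminus F_j$ the function
$$
s=\widehat R^{F_j}_q-\widehat R^F_p-\varepsilon
$$
is bounded and subharmonic, and on $\omega\setminus K$ we have
$\re f+s\le\re f+q-p-\varepsilon<0$. By Lemma \ref{maxgraph}, $\re f+s\le0$ on
$K$. Now $\widehat R^{F_j}_q$ increases to $\widehat R^F_q$, and the same
argument applies to $-f$ with $p$ and $q$ interchanged. Hence
$$
|\re f-(\widehat R^F_p-\widehat R^F_q)|\le\varepsilon\quad\text{on }K.
$$
By Proposition \ref{fine}(5), $\re f$ is finely harmonic on the fine interior
$K'$.

The graphs over $K$ of $if$, $(z-2)f$ and $i(z-2)f$ are images of $\Gamma_f(K)$
under automorphisms of $\DD\times\CC$, so they are pluripolar too. The real
parts of these functions are therefore finely harmonic on $K'$. So $f$ and $zf$
are finely harmonic on $K'$, and Proposition \ref{hol}(3) applies.
\end{proof}

A function on a plurifinely open set is \emph{weakly plurifinely holomorphic} if
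it is plurifinely continuous and finely holomorphic on every complex line
\cite{EFW}.

\begin{corollary}
A plurifinely continuous function $f$ on a plurifinely open set $U\subset\CC^m$
is weakly plurifinely holomorphic if and only if its graph is pluripolar.
\end{corollary}

\begin{proof}
That such functions have pluripolar graphs is \cite[Proposition 2.16]{EFW}.
Conversely, let $u\in\PSH(\CC^{m+1})$, $u\not\equiv-\infty$, be $-\infty$ on the
graph. The set $P=\{z:u(z,\cdot)\equiv-\infty\}$ is pluripolar and plurifinely
closed. If a complex line $L$ is not contained in $P$, then
$u\not\equiv-\infty$ on $L\times\CC$, so $f|_{L\cap U}$ is finely holomorphic by
Theorem \ref{converse}. Thus $f$ is weakly plurifinely holomorphic on
$U\setminus P$. Plurifinely closed pluripolar sets are removable for plurifinely
locally bounded functions of this class \cite[Corollary 3.8]{EFW}, and the
extension equals $f$ by plurifine continuity.
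\end{proof}

\section{A Wermer-type example}

We construct a holomorphic function $F$ on $\DD\times\CC$ such that the hull of
its graph has points lying on no finely holomorphic curve contained in the hull.
So Theorem \ref{main} does not extend to complex surfaces.

\begin{example}
Edlund and El Marzguioui \cite[Section 3]{EE} construct a closed pseudoconcave
set $X\subset\CC^2$ which projects properly onto the $z$-axis and contains no
finely holomorphic curve. Their construction provides polynomials $p_j(z,w)$ and
positive integers $m_j$ such that $v_j=m_j^{-1}\log|p_j|$ has three properties.
On each compact subset of $\CC^2$, eventually $v_j\le0$. On each compact subset
of $X$, eventually $v_j\le-1$. At each point outside $X$, eventually
$v_j\ge-2^{1-j}$.

Put $t_j=(z^{m_j}p_j^{\,j})^{k_j}$, $n_j=k_jm_j$ and $F_j=t_1+\dots+t_j$. Choose
the positive integers $k_j$ inductively so large that $n_{j+1}\ge2n_j$ and
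$$
u_j(z,w,\zeta):=n_{j+1}^{-1}\log|\zeta-F_j(z,w)|\le2^{-j}
$$
on the ball of radius $j$ in $\CC^3$. We have
$|t_j|=\exp(n_j(\log|z|+jv_j))$. So $F_j$ converges to a function $F$, locally
uniformly on $\DD\times\CC$ and on $X$, while $t_j\to\infty$ at points outside
$X$ with $|z|>1$. We claim that
\begin{equation}\label{wermer}
\Gamma_F(\DD\times\CC)^*_{\CC^3}\cap\{|z|>1\}=\Gamma_F(X)\cap\{|z|>1\}.
\end{equation}

Let $q=(z,w,\zeta)\notin\Gamma_F(X)$ with $|z|>1$. Then
$|\zeta-F_j(z,w)|\ge c>0$ for $j$ in an infinite set $J$. The function
$\sum_{j\in J}u_j$ is plurisubharmonic on $\CC^3$ and finite at $q$. On
$\{|z|\le1/2,\ |w|\le1\}$ we have $|F-F_j|\le2^{1-n_{j+1}}$ for large $j$. So
the sum is $-\infty$ on the graph over this bidisc, hence on
$\Gamma_F(\DD\times\CC)$. Thus $q$ is not in the hull.

Conversely, since $X$ is pseudoconcave, $z\mapsto\max\{\psi(z,w):(z,w)\in X\}$
is subharmonic for every $\psi\in\PSH(\CC^2)$ \cite{Sl}. Hence so is
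$$
z\mapsto\max\{u(z,w,F(z,w)):(z,w)\in X\},\qquad u\in\PSH(\CC^3).
$$
For continuous $u$ this follows from the convergence of $F_j$, and in general by
taking a decreasing limit. If $u=-\infty$ on $\Gamma_F(\DD\times\CC)$, this
maximum is $-\infty$ on $\DD$, hence on $\CC$. This proves \eqref{wermer}. Its
right-hand side is not empty and contains no finely holomorphic curve, because
$X$ contains none.
\end{example}

\section{Concluding remarks and open questions}

Edlund and El Marzguioui asked whether every point of the hull of a finely
holomorphic graph lies on a finely holomorphic curve in the hull, and whether
this hull is path connected \cite[Problems 1 and 2]{EE}. Both answers are
positive.

\begin{proposition}
In the setting of Theorem \ref{main}, every point of $f(E)^*_\Omega$ lies on a
finely holomorphic curve in $f(E)^*_\Omega$, and $f(E)^*_\Omega$ is path
connected.
\end{proposition}

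\begin{proof}
The first assertion is contained in Theorem \ref{main}. Since overlapping curves
meet, it remains to see that the image of a finely holomorphic curve
$\beta:W\to\CC^n$ is path connected. Each point of $W$ lies in a fine subdomain
on which $\beta$ is continuous, and fine domains are arcwise connected
\cite{Fu80}. So the preimages of the path components of $\beta(W)$ are finely
open, and there is only one of them.
\end{proof}

Problem 1 of \cite{EEW} asks in addition that the curve avoid the original
graph. This cannot be required, as is shown by the zero function on $\DD$ and
the point $(1,0)$. Problem 3 of \cite{EEW}, whether finely holomorphic curves
detect the pluripolarity of compact sets, is not settled here. The example of
Section 5 also leaves the following question.

\medskip
\noindent\textbf{Problem.} Let $F$ be holomorphic on a domain in $\CC^m$,
$m\ge2$. Is there a pluripolar set $P\subset\CC^m$ such that, over
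$\CC^m\setminus P$, the hull of the graph of $F$ is a countable union of graphs
of weakly plurifinely holomorphic functions?

\end{document}
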